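\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
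\title[Weighted cscK metrics on non-compact toric manifolds]{A Yau--Tian--Donaldson correspondence for weighted cscK metrics on non-compact toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the toric manifold of an unbounded Delzant polyhedron $P$. Cifarelli showed that if $M$ has a $(v,w)$-cscK metric with exponentially decaying weights and controlled asymptotics, then $P$ is K-stable. We remove all conditions on the asymptotics, replace exponential decay by integrability, and obtain uniform K-stability. We then prove the converse in every dimension, for $v$ decaying exponentially along rays with bounded logarithmic derivatives and for $w/v$ of at most linear growth. The growth rate is optimal. The metric is unique up to automorphisms when $w\le 0$ outside a compact set, but uniqueness can fail in general. As an application we characterize the existence of compatible weighted cscK metrics on non-compact semisimple principal toric fibrations.
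\end{abstract}
\maketitle

\section{Introduction}

The Calabi Ansatz produces canonical K\"ahler metrics on the total space of a line bundle by solving an ODE on a half-line. In the semisimple principal fibration construction \cite{ACGT,AJL}, the fiber $\C$ is replaced by a toric manifold $M$ of dimension $n$, and the half-line by its moment polyhedron $P$. The ODE becomes Lahdili's \emph{$(v,w)$-cscK equation} $\Scal_v(\omega)=w(\mu_\omega)$ on $M$ \cite{Lah}. In terms of the symplectic potential $u$ of $\omega$, this is the generalized Abreu equation
\begin{equation}\label{abreu}
-\sum_{i,j}(vH^{ij})_{ij}=w,\qquad H=(D^2u)^{-1}.
\end{equation}
Here the \emph{weights} $v>0$ and $w$ are smooth functions on $\oP$. Following Donaldson \cite{Don}, one expects solvability to be governed by the values on convex functions of the weighted Futaki invariant
\[
\F(f)=\F_{v,w}(f)=2\int_{\p P}fv\,d\sigma-\int_P fw\,dx .
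\]

For compact $M$ this is well understood. The necessity of stability goes back to Zhou--Zhu \cite{ZZ1}, and in its uniform version to Chen--Li--Sheng \cite{CLS}. Sufficiency rests on the estimates of Chen--Cheng \cite{CC}. These were extended to toric fibrations by Jubert \cite{Jub}, and to log-concave $v$ by Di Nezza--Jubert--Lahdili \cite{DJL} and Han--Liu \cite{HL}.

The case of unbounded $P$ was taken up by Cifarelli \cite{Cif}. He works with \emph{AK metrics}, the torus-invariant K\"ahler metrics having a hamiltonian potential which is proper and bounded below. His weights lie in a class $\W$, defined by $v\le Ce^{-c|x|}$, $|D^kv|\le C_kv$ and $|D^kw|\le C_kv^{\beta^*}$ for some $\beta^*>0$. His main result \cite[Theorem 1.1]{Cif} says that $P$ is K-stable if there is a $(v,w)$-cscK metric in a class $\mathcal H^\eps_{\alpha,T}$, where $\eps<\min\{\beta^*,\frac12\}$. This class is cut out by growth bounds on $H$, $dH$, $D^2H$, $u$ and $D^2u$, among them $|u|\le Cv^{-\eps}$. He proves a variant for a uniform notion of stability under the same hypothesis, and treats the converse for $n=1$.

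More is known for shrinking K\"ahler--Ricci solitons, where the problem is of second order. Esparza--Zhang \cite{EZ} prove K-polystability and uniqueness without curvature assumptions. Wang--Zhu \cite{WZ} construct complete toric examples by exhausting $P$ with polytopes, and report overlapping work of Collins--Huang--Tong--Xu. We know of no earlier existence criterion for the fourth order problem \eqref{abreu} with general decaying weights on unbounded polyhedra of dimension $n\ge2$.

\subsection{Results}
Let $P$ be the interior of an unbounded Delzant polyhedron, with $0\in P$, and let $M=M_P$ be its complex toric manifold. AK metrics on $M$ are always taken to have moment image $\oP$. A convex function $f$ is \emph{normalized} if $f\ge f(0)=0$.

\begin{definition}\label{def-stable}
We say that $P$ is \emph{$(v,w)$-uniformly K-stable} if $\F$ vanishes on affine functions, and for each compact $K\subset P$ there is $\lambda_K>0$ such that
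\begin{equation}\label{stable}
\F(f)\ge\lambda_K\sup_Kf
\end{equation}
for all normalized convex piecewise-linear $f$.
\end{definition}

This implies K-stability in the sense of \cite{Cif}, which means that $\F(f)\geq 0$ for convex piecewise-linear $f$, with equality exactly for affine $f$. For bounded $P$ it is the usual uniform K-stability (Remark \ref{rem-compact}).

Our first result makes no assumption on the AK metric at infinity, not even completeness.

\begin{theorem}\label{thmA}
Suppose that
\begin{equation}\label{integrable}
\int_Pv\,dx+\int_{\p P}(1+|x|)v\,d\sigma+\int_P(1+|x|)|w|\,dx<\infty .
\end{equation}
If $M$ admits a $(v,w)$-cscK AK metric, then $P$ is $(v,w)$-uniformly K-stable.
\end{theorem}

All weights in $\W$ satisfy \eqref{integrable}. The last two integrals are needed just to define $\F$ on linear functions. The first cannot be dropped, since the flat metric on $\C$ has $(v,w)=(1,0)$ and $\F(1)=2$.

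For the converse, we call the weights \emph{tame} if for some $\Lambda\ge1$
\begin{equation}\label{tame}
|dv|+|D^2v|\le\Lambda v,\qquad \langle x,dv\rangle\le(\Lambda-\Lambda^{-1}|x|)\,v,\qquad |w|\le\Lambda(1+|x|)\,v .
\end{equation}
The first two conditions give $v\le C(\Lambda)v(0)e^{-|x|/2\Lambda}$, so tame weights satisfy \eqref{integrable}. Log-concavity of $v$ is not required. If $(v,w)\in\W$ and $v$ is log-concave, the first two conditions are automatic, because $\langle x,d\log v\rangle\le\log v(x)-\log v(0)$.

\begin{theorem}\label{thmB}
Let $(v,w)$ be tame. Then $M$ admits a $(v,w)$-cscK AK metric if and only if $P$ is $(v,w)$-uniformly K-stable.
\end{theorem}

We also obtain uniqueness. Write $w_+=\max\{w,0\}$.

\begin{theorem}\label{thmC}
Assume \eqref{integrable}. Two $(v,w)$-cscK AK metrics whose symplectic potentials lie in $L^1(w_+dx)$ differ by an element of $(\C^*)^n$. In particular, if $w\le0$ outside a compact set, there is at most one such metric up to $(\C^*)^n$.
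\end{theorem}

Potentials of metrics in $\mathcal H^\eps_{\alpha,T}$ lie in $L^1(w_+dx)$. So this removes the assumption in \cite[Corollary 1.6]{Cif} that the two metrics be uniformly equivalent.

One might hope for existence for all stable weights in $\W$, for existence within $\mathcal H^\eps_{\alpha,T}$, or for unconditional uniqueness. All three are false.

\begin{prop}\label{sharp}\leavevmode
\begin{enumerate}
\item There are weights $(v,w)\in\W$ on $P=(-1,\infty)$, with $v=e^{-x}$ and $|w|\sim x(\log x)^2v$, such that $P$ is uniformly K-stable but $\C$ has no $(v,w)$-cscK AK metric.
\item There are tame weights in $\W$ for which $\C$ has a complete $(v,w)$-cscK AK metric, but none in any $\mathcal H^\eps_{\alpha,T}$.
\item There are tame weights for which $\C\times\mathbb P^1$ has two $(v,w)$-cscK AK metrics which do not differ by an element of $(\C^*)^2$.
\end{enumerate}
\end{prop}

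Two questions are left open. We do not prove that the metrics of Theorem \ref{thmB} are complete. We also do not know whether the second condition in \eqref{tame} can be weakened to exponential decay of $v$.

Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{sec-stab}, by using the symplectic potential itself as a cut-off function. For Theorem \ref{thmB} we solve perturbed equations on polytopes exhausting $P$ (Section \ref{sec-exist}). Stability then gives only interior bounds, and the main work is to show that these suffice (Section \ref{sec-est}). The decay of $v$ confines the contact set in an Alexandrov--Bakelman--Pucci argument to a bounded region, and this bounds the volume form on all of $M$. Sections \ref{sec-ex} and \ref{sec-fib} contain the examples and the application to fibrations.

\section{Background}

\subsection{Polyhedra and toric varieties}\label{sec-poly}
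Let $\T$ be an $n$-torus with Lie algebra $\ft$ and lattice $\Gamma$. Fix a basis of $\Gamma$, and let $\B_R$ be the Euclidean ball of radius $R$ about the origin. Write
\[
P=\{x\in\ft^*: L_i(x)>0,\ 1\le i\le N\},\qquad L_i(x)=\langle\nu_i,x\rangle+L_i(0),\quad \nu_i\in\Gamma .
\]
On the $i$th facet, $d\sigma$ is defined by $|dL_i\wedge d\sigma|=dx$. Besides unbounded Delzant polyhedra we shall use bounded simple polytopes, for which $M_P$ is a compact toric orbifold \cite{Abr}.

Suppose that $P$ is unbounded, with recession cone $C(P)$. The characters in $C(P)\cap\Gamma^*$ define a projective morphism from $M$ to an affine variety \cite[Lemma 2.3]{Cif}. If $b$ is an interior point of the dual cone $C(P)^*$, then $h=\langle b,x\rangle$ satisfies $h\ge c|x|-C$ on $P$.

\subsection{K\"ahler metrics}
Let $u_P=\frac12\sum L_i\log L_i$. Let $\Sy(P)$ be the set of $u\in u_P+C^\infty(\oP)$ such that $D^2u>0$ on $P$ and $\det (D^2u)\prod L_i$ extends to a positive smooth function on $\oP$. For such $u$, the matrix $H$ is smooth on $\oP$, with $H\nu_i=0$ and $dH(\nu_i,\nu_i)=2\nu_i$ along the $i$th facet.

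On the open orbit an AK metric has the form $2i\p\bp\phi$, where $\phi$ is a convex function of $\xi=\log|z|\in\ft$, and the moment map is $x=\nabla\phi$. The Legendre transform $u$ of $\phi$ lies in $\Sy(P)$, and $\xi=\nabla u$, $H=D^2\phi$; see \cite[Section 2.2]{Cif} and \cite{Cif22,ACGT}. Since $\phi$ is finite on all of $\ft$, the function $u$ is \emph{superlinear}: $u(x)/|x|\to\infty$. Conversely, a superlinear $u\in\Sy(P)$ has $\nabla u(P)=\ft$. It defines an AK metric on $M$, the extension over the toric divisors being the same local statement as in the compact case. For bounded $P$, the set $\Sy(P)$ corresponds in the same way to the invariant K\"ahler metrics on $M_P$ with moment image $\oP$ \cite{Abr}, which we also call AK. Adding an affine function to $u$ amounts to acting by $(\C^*)^n$.

For $y\in\ft^*$ put $\phi_y=\phi-\langle y,\xi\rangle$. As a function of $x$,
\begin{equation}\label{phiy}
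\phi_y=\langle x-y,\xi\rangle-u\ \in\ -\tfrac12\sum_i L_i(y)\log L_i+C^\infty(\oP).
\end{equation}
Let $p$ be a vertex, with facets numbered $1,\dots,n$, and let $e_a$ be the basis dual to $\nu_1,\dots,\nu_n$. There is a chart $\C^n$ centered at $p$, a uniformizing chart in the orbifold case, in which $\log|z_a|=\xi_a:=\langle e_a,\xi\rangle$. These charts cover $M_P$. The function $\phi_p$ is smooth and strictly plurisubharmonic on $\C^n$, and $\p\phi_p/\p\xi_a=L_a\ge0$.

\subsection{The $v$-scalar curvature}
Write $A:A'=\tr(AA')$. Suppose that $u\in\Sy(P)$ solves \eqref{abreu}. Integrating by parts twice with the boundary conditions gives, as in \cite{Don},
\begin{equation}\label{ibp}
\F(f)=\int_P vH:D^2f\,dx\qquad\text{for $f\in C^\infty(\oP)$ with bounded support.}
\end{equation}
For $\frac12\le s<1$, the function $u^s(x)=u(sx)$ is smooth on $\oP$. We have $L_i(sx)\ge sL_i(x)$, and $H(\nu_i,\nu_i)\le CL_i$ on bounded sets. Hence
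\begin{equation}\label{us}
H:D^2u^s\to n\quad\text{as $s\to1$, pointwise in $P$ and boundedly on bounded sets.}
\end{equation}
In particular $\F(u)=n\int_Pv\,dx$ if $P$ is bounded.

On invariant functions define the weighted Laplacian
\[
\Delta f=v^{-1}\sum\p_{x_i}(vH^{ij}\p_{x_j}f)=(D^2\phi)^{-1}:D^2_\xi f+\langle\nabla_\xi f,d\log v\rangle .
\]
Put $F=\log(v\det H)$. Then $v\,dx=e^Fd\xi$ and $F\in\sum\log L_i+C^\infty(\oP)$. Since $\sum_j(vH^{ij})_j=v\sum_jH^{ij}F_j$, we have
\begin{equation}\label{lap}
\Delta F=-w/v,\qquad \Delta\phi_y=n+\langle x-y,d\log v\rangle .
\end{equation}

\section{Weighted stability}\label{sec-stab}

In this section we assume \eqref{integrable}, and $u$ is the normalized potential of a $(v,w)$-cscK AK metric. Fix a smooth convex function $\chi$ with $\chi(t)=\max\{t,0\}$ for $|t|\ge1$. Note that $0\le\chi'\le1$. For convex $f$ put
\[
\mathcal E_u(f)=\int_PvH:D^2f\in[0,\infty],
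\]
where $D^2f$ is understood as a measure on the open set $P$.

\subsection{The Futaki invariant}
\begin{lemma}\label{cut}
Let $f$ be smooth, convex and Lipschitz on $\ft^*$, and let $\eps>0$. Then
\begin{equation}\label{cutineq}
\F\big(\chi(f-\eps u)\big)\ge\int_P\chi'(f-\eps u)\,vH:D^2f\,dx-\eps n\int_Pv\,dx .
\end{equation}
If moreover $f\ge0$, then $\F(f)\ge\mathcal E_u(f)$.
\end{lemma}
\begin{proof}
By superlinearity, the functions $\chi(f-\eps u^s)$ are supported in a bounded set independent of $s$. Apply \eqref{ibp} to them and drop the nonnegative term containing $\chi''$. Letting $s\to1$ and using \eqref{us} gives \eqref{cutineq}.

If $f\ge1$, let $\eps\to0$. Dominated convergence on the left and Fatou's lemma on the right give $\F(f)\ge\mathcal E_u(f)$. If only $f\ge0$, apply this to $f+\delta$ multiplied by $\delta^{-1}$, and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{futaki}
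$\F$ vanishes on affine functions.
\end{lemma}
\begin{proof}
Let $h=\langle b,x\rangle$ with $b$ interior to $C(P)^*$, and let $f_t=\chi(h-t)$ for $t\in\R$. The function $f_t-(h-t)$ has bounded support in $\oP$. By \eqref{ibp} and Lemma \ref{cut},
\[
\F(f_t)-\F(h-t)=\mathcal E_u(f_t)\in[0,\F(f_t)].
\]
Thus $0\le\F(h)-t\F(1)\le\F(f_t)$ for every real $t$. The first inequality forces $\F(1)=0$. As $t\to\infty$ we have $\F(f_t)\to0$ by \eqref{integrable}, so $\F(h)=0$. Such functions $h$ span the linear functions.
\end{proof}

\begin{lemma}\label{FE}
Let $f\in C^0(\oP)$ be convex, bounded below by an affine function, and integrable for $v\,d\sigma$ and $|w|\,dx$. Then $\F(f)\ge\mathcal E_u(f)$.
\end{lemma}
\begin{proof}
By Lemma \ref{futaki} we may assume $f\ge0$. Write $f$ as an increasing limit of nonnegative convex piecewise-linear functions, and mollify these. We obtain smooth convex Lipschitz functions $f_j\ge0$ with $f_j\to f$ locally uniformly and $\F(f_j)\to\F(f)$. The measures $D^2f_j$ converge weakly to $D^2f$ on $P$. Hence $\mathcal E_u(f)\le\liminf\mathcal E_u(f_j)\le\F(f)$.
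\end{proof}

\subsection{Uniform stability}
Let $K'$ be a bounded convex open set and $K\subset K'$ a compact set. If $f$ is convex and $a$ is a supporting affine function of $f$ at a point of $K$, then
\begin{equation}\label{poinc}
\sup_K(f-a)\le C(K,K')\int_{K'}\tr D^2f .
\end{equation}
Indeed, two applications of the Poincar\'e inequality give an affine $\ell$ such that $\|f-\ell\|_{L^1(K')}$ is bounded by the right side. By convexity this norm controls $f-\ell$ and its subgradients on $K$.

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume $0\in K\subset K'\Subset P$. Then $vH\ge c\Id$ on $K'$. Combine Lemmas \ref{futaki} and \ref{FE} with \eqref{poinc} for $a=0$.
\end{proof}

\begin{remark}\label{rem-compact}
By monotone approximation, \eqref{stable} extends to all normalized Lipschitz convex functions, and to all continuous ones if $P$ is bounded. For bounded $P$, it is equivalent to the usual condition $\F(f)\ge\lambda\int_{\p P}fv\,d\sigma$. The latter implies \eqref{stable} because normalized functions increase along rays, so that the boundary integral controls the $L^1$ norm. Conversely, suppose that \eqref{stable} holds, $\int_{\p P}f_jv\,d\sigma=1$ and $\F(f_j)\to0$. Then $f_j\to0$ locally uniformly, hence in $L^1(P)$ by monotonicity along rays. This gives $\F(f_j)\to2$, a contradiction.
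\end{remark}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thmC}]
Let $u_1,u_2$ be the normalized potentials. They still lie in $L^1(w_+dx)$, by \eqref{integrable}. Apply \eqref{cutineq} with $\eps=1$ and with $f$ a constant $t\ge1$. Since $\F(1)=0$, we get
\[
\F\big(t-\chi(t-u_i)\big)\le n\int_Pv\,dx .
\]
The functions $t-\chi(t-u_i)$ are nonnegative and increase to $u_i$ as $t\to\infty$. As $u_i\in L^1(w_+dx)$, monotone convergence shows that $u_i$ is integrable for $v\,d\sigma$ and $|w|dx$, and that $\F(u_i)\le n\int_Pv\,dx$. By Lemma \ref{FE},
\[
\int_P\big(H_1:D^2u_2+H_2:D^2u_1-2n\big)\,v\,dx\le0 .
\]
The bracket equals $\sum(\kappa_a+\kappa_a^{-1}-2)$, where $\kappa_a>0$ are the eigenvalues of $H_1D^2u_2$. So all $\kappa_a=1$, and $u_1-u_2$ is affine.
\end{proof}

\section{A priori estimates}\label{sec-est}

Let $P$ be as in Section \ref{sec-poly}. If $P$ is bounded, put $P_k=P$. Otherwise fix $b\in\Gamma$ interior to $C(P)^*$, let $h=\langle b,x\rangle$, and put $P_k=P\cap\{h<k\}$, with the additional defining function $L_0=k-h$. For large $k$ this is a simple polytope, and its normals do not depend on $k$.

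\begin{theorem}\label{compactness}
Let $(v_k,w_k)$ be weights on $\oP$ which satisfy \eqref{tame} with a common $\Lambda$ and converge in $C^\infty_{\rm loc}(\oP)$ to weights $(v,w)$. Let $u_k\in\Sy(P_k)$ be normalized solutions of \eqref{abreu} for $(v_k,w_k)$. Suppose that $\limsup_k\sup_Ku_k<\infty$ for each compact $K\subset P$. Then a subsequence of $u_k$ converges locally uniformly in $P$ to the potential of a $(v,w)$-cscK AK metric on $M_P$.
\end{theorem}

We drop the index $k$ from $u,v,w$ and the associated functions. Constants are independent of $k$ unless written $C_k$, and $k$ is taken large depending on the bounded sets under discussion. Since $u$ is normalized, $\phi\ge\phi(0)=0$.

\subsection{The volume form}
The use of contact sets for uniform estimates in K\"ahler geometry is familiar from \cite{Blo,CC,GL}. Here we apply it to the functions $\lambda\phi_y\pm F$, with $y$ as the parameter.

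Fix a large $\lambda$. By \eqref{lap} and \eqref{tame}, we may arrange that
\begin{equation}\label{super}
\Delta(\lambda\phi_y\pm F)\le C(1+|y|)-|x|\qquad\text{for all }y\in\ft^* .
\end{equation}
Define
\[
Q_\pm=\{y: L_i(y)>\pm2/\lambda,\ 1\le i\le N\}.
\]
We also require that $0\in Q_+$, and that $p_\pm:=p\pm\frac2\lambda\sum_ae_a$ lie in $\overline Q_\pm$ for every vertex $p$ of $P$. Note that $\oP\subset Q_-$.

\begin{prop}\label{abp}
For each $R$ we have $u\le C_R$ on $\oP\cap\B_R$, and
\[
\lambda\phi_y\pm F\ge-C_R\quad\text{on }P_k,\qquad\text{for all }y\in\overline Q_\pm\cap\B_R .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the contact set.} Let $y\in Q_\pm\cap\B_R$. For large $k$ we also have $L_0(y)>2/\lambda$ in the unbounded case. By \eqref{phiy}, the function $\lambda\phi_y\pm F$ equals $-\sum(\frac\lambda2L_i(y)\mp1)\log L_i$ up to a bounded term. So it attains its minimum $m_\pm(y)$ in $P_k$. As an infimum of affine functions, $m_\pm$ is concave.

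Let $Z_\pm\subset P_k$ be the set of all these minimum points, for $y\in Q_\pm\cap\B_R$. At a minimum point for $y$ we have
\[
y=T_\pm(x):=x\pm\lambda^{-1}\nabla_\xi F,\qquad D^2_\xi(\lambda\phi\pm F)\ge0 .
\]
The differential $DT_\pm=\lambda^{-1}D^2_\xi(\lambda\phi\pm F)\,(D^2\phi)^{-1}$ therefore has nonnegative eigenvalues there. The gradient of $\lambda\phi_y\pm F$ vanishes at the point, so their sum is $\lambda^{-1}\Delta(\lambda\phi_y\pm F)$. By \eqref{super}, it follows that $Z_\pm\subset\B_{R'}$ for some $R'=R'(R)$, and that $0\le\det DT_\pm\le C_R$ on $Z_\pm$. The area formula gives
\begin{equation}\label{area}
\int_{Q_\pm\cap\B_R}\Phi\,dy\le C_R\int_{Z_\pm}\Phi\circ T_\pm\,dx\qquad\text{for all Borel }\Phi\ge0 .
\end{equation}

\emph{Step 2: interior bounds for $m_\pm$.} We claim that for each $\delta>0$,
\[
|\xi|+|\phi|+|F|\le C(\delta,R')
\]
outside a subset of $P\cap\B_{R'}$ of measure less than $\delta$. On a compact set $K\subset P$, the hypothesis and convexity bound $u$, $\nabla u$ and $\int_K\tr D^2u\,dx$. By \eqref{ibp} on $P_k$ with $f=|x|^2/2$, and the uniform decay of the weights, we also have $\int_{P_k}v\tr H\,dx\le C$. The claim follows from Chebyshev's inequality, on taking $K$ to fill up most of $P\cap\B_{R'}$.

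Let $D\subset Q_\pm\cap\B_R$ be a ball. By \eqref{area}, the set $Z_\pm\cap T_\pm^{-1}(D)$ has measure at least $|D|/C_R$. So it contains a point where the claimed bound holds, and
\begin{equation}\label{goodpoint}
|m_\pm(y)|\le C(D)\qquad\text{for some }y\in D .
\end{equation}
Use \eqref{goodpoint} for small balls around the vertices of a simplex. By concavity, $m_\pm$ is then uniformly bounded below on each compact subset of $Q_\pm$.

\emph{Step 3: the gradient of $u$.} Fix $\delta>0$ with $\oP+\overline{\B}_\delta\subset Q_-$. Given $x\in P\cap\B_R$ with $\xi\ne0$, take $y=x+\delta\xi/|\xi|$. Then $\phi_y=-\delta|\xi|-u\le-\delta|\xi|$ at $x$, so Step 2 gives $F\le C_R-\lambda\delta|\xi|$ there. Since $v\,dx=e^Fd\xi$,
\begin{equation}\label{gradu}
\int_{P\cap\B_R}|\nabla u|^{2n}dx\le C_R\int_\ft|\xi|^{2n}e^{-\lambda\delta|\xi|}d\xi\le C_R .
\end{equation}
Morrey's inequality and $u(0)=0$ bound $u$ on $\oP\cap\B_R$.

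\emph{Step 4: bounds up to $\p Q_\pm$.} If $x\in Z_\pm$ and $m_\pm$ is differentiable at $T_\pm(x)$, then its gradient there is $-\lambda\xi(x)$. By \eqref{area} and \eqref{gradu}, $\nabla m_\pm$ is bounded in $L^{2n}(Q_\pm\cap\B_R)$. Morrey's inequality on this convex set and \eqref{goodpoint} give $|m_\pm|\le C_R$ on it. The resulting inequality for $\lambda\phi_y\pm F$ extends by continuity to $y\in\overline Q_\pm\cap\B_R$.
\end{proof}

The next lemma keeps the limit metric from living on a proper subdomain of $M$.

\begin{lemma}\label{entire}
We have $\phi\le C_R$ on $\{|\xi|\le R\}$.
\end{lemma}
\begin{proof}
Proposition \ref{abp} with $y=0$ gives $F\ge-\lambda\phi-C$. So for a small fixed $c>0$,
\[
\int_\ft e^{c|\nabla\phi|-\lambda\phi}d\xi\le C\int_{P_k}e^{c|x|}v\,dx\le C .
\]
Hence $J=(|\nabla\phi|-\lambda\phi/c)_+$ is bounded in $L^{2n}(\ft)$. As $|\nabla\log(1+\phi)|\le\lambda/c+J$ and $\phi(0)=0$, Morrey's inequality gives the result.
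\end{proof}

Now fix a vertex $p$ of $P$ and work in its chart $\C^n$. Put
\[
\varphi=\phi_p+C_0,\qquad f=F-2\sum_a\xi_a,\qquad\psi=\log(1+|z|^2).
\]
The function $e^f$ is a fixed multiple of $v\det(\varphi_{a\bar b})$, so $f$ is smooth on $\C^n$. We have $\phi(\xi)\ge\langle y,\xi\rangle-u(y)$ for $y=p$ and for $y=p+\delta e_a$, with $\delta$ small and fixed. Also $\lambda\phi_{p_\pm}\pm F=\lambda\phi_p\pm f$. Thus Proposition \ref{abp} gives, for suitable $C_0$,
\begin{equation}\label{globalC0}
\varphi\ge1,\qquad \psi+|f|\le C\varphi\qquad\text{on all of }\C^n .
\end{equation}
The function $\varphi$ is convex in $\xi$ and increasing in each $\xi_a$. By Lemma \ref{entire} it is therefore bounded on bounded subsets of $\C^n$. So are the moment coordinates $x_a:=L_a$, because $0\le x_a\le\varphi(\xi+\nu_a)-\varphi(\xi)$. In summary,
\begin{equation}\label{localC0}
\varphi+|f|+|x|\le C_R\qquad\text{on }\{|z|\le R\}.
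\end{equation}

\subsection{Integral estimates for the metric}
Let $g_{a\bar b}=\varphi_{a\bar b}$ and $\omega_0=i\sum dz_a\wedge d\bar z_a$, and put $E=\tr_g\omega_0$. Norms and real inner products are taken with respect to $g$. For a $(1,0)$-form $\alpha$ set
\[
\dv\alpha=\operatorname{Re}\big(v^{-1}g^{a\bar b}\nabla_{\bar b}(v\alpha_a)\big).
\]
This is the divergence for the measure $dm=e^f\omega_0^n$, whose total mass is a fixed multiple of $\int_{P_k}v\,dx$ and so is bounded. On invariant functions $\dv\p=\Delta$.

Write $V=\log v(x)$. Let $\vartheta_a$ and $\vartheta_{ab}$ be the derivatives of $\log v$ in the variables $x_a$; they are bounded by \eqref{tame}. By \eqref{lap},
\begin{equation}\label{system}
\Ric-i\p\bp V=-i\p\bp f,\qquad \Delta f=-S(x),\qquad S:=w/v+2\sum\vartheta_a .
\end{equation}

The $(1,0)$-gradient of $x_a$ is the holomorphic field $X_a=2z_a\p_{z_a}$. It satisfies $\mathcal L_{X_a}(i\p\bp\varphi)=i\p\bp x_a$ and $\mathcal L_{X_a}\omega_0=2i\,dz_a\wedge d\bar z_a$. Hence
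\begin{align*}
X_aE&=2|dz_a|^2-\langle i\p\bp x_a,\omega_0\rangle,\\
\langle i\p\bp V,\omega_0\rangle&=\sum\vartheta_a\langle i\p\bp x_a,\omega_0\rangle+4\sum\vartheta_{aa}|z_a|^2 .
\end{align*}
The Bochner formula for the holomorphic forms $dz_a$ reads
\[
g^{a\bar b}E_{a\bar b}=\sum|\nabla dz_a|^2+\langle\Ric,\omega_0\rangle .
\]
When we add the drift $\sum\vartheta_aX_aE$, the terms containing $\p\bp x_a$ cancel, and
\begin{equation}\label{chernlu}
\Delta E=\sum|\nabla dz_a|^2-\langle i\p\bp f,\omega_0\rangle+2\sum\vartheta_a|dz_a|^2+4\sum\vartheta_{aa}|z_a|^2 .
\end{equation}

The following is modeled on the integral estimate of Chen--Cheng \cite{CC}. The Chern--Lu formula is combined with a similar integration by parts, in the compact unweighted setting, by Liu \cite{Liu}.

\begin{lemma}\label{Lq}
For all $q\ge 1$ and $R$, we have $\int_{|z|\le R}E^q\,\omega_0^n\le C_{q,R}$.
\end{lemma}
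\begin{proof}
Put $G=f+\lambda'\varphi-\psi$ and $\tau=\tr_g(i\p\bp\psi)$. By \eqref{globalC0}, \eqref{lap} and \eqref{tame}, for a large fixed $\lambda'$ we have
\[
G\ge\varphi+\psi,\qquad \Delta G\le C-\tau .
\]
In particular $|z|^2\le e^G$. Also $\tau\ge e^{-2\psi}E\ge A$, where $A:=e^{-2G}E$.

Let $B$ be the hermitian endomorphism of $(1,0)$-forms defined by $\omega_0/E$. It is nonnegative with trace $1$, so $B'=\Id-B$ satisfies $0\le B'\le\Id$. Since $|\p E|^2\le E\sum|\nabla dz_a|^2$, equation \eqref{chernlu} gives
\begin{equation}\label{logE}
\Delta\log E\ge-E^{-1}\langle i\p\bp G,\omega_0\rangle-\tau-C-C|z|^2/E .
\end{equation}
As $\omega_0$ is closed, $g^{a\bar b}\nabla_{\bar b}(\omega_0)_{a\bar c}=E_{\bar c}$. Therefore
\begin{equation}\label{divB}
\dv(B\p G)=E^{-1}\langle i\p\bp G,\omega_0\rangle+\langle B'\p G,\p\log E\rangle+\langle B\p G,\p V\rangle .
\end{equation}

Let $a\ge q+2$ be a constant to be fixed below, and define
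\[
\gamma(t)=at-e^{-t},\qquad Y=\log E-\gamma(G),\qquad \alpha=e^{qY}(\p Y-B'\p G).
\]
Note that $a\le\gamma'(G)\le a+1$. From \eqref{logE}, \eqref{divB} and $\p\log E=\p Y+\gamma'\p G$ we obtain
\begin{align*}
e^{-qY}\dv\alpha\ \ge\ &\ q|\p Y|^2-(q-1)\langle B'\p G,\p Y\rangle+\gamma'\langle B'\p G,\p G\rangle\\
&-(1+\gamma')\Delta G-\tau-C-C|z|^2/E\\
&+e^{-G}|\p G|^2+\langle B\p G,\p V\rangle .
\end{align*}
The first line is nonnegative because $\gamma'\ge q$. The second is at least $A-C-C/A$. We have $\langle B\p V,\p V\rangle=4E^{-1}\sum\vartheta_a^2|z_a|^2$, so the third is at least $-Ce^G|z|^2/E\ge-C/A$. Now $e^{qY}\le e^qA^q$. Considering large and bounded values of $A$ separately, we conclude that
\begin{equation}\label{divalpha}
\dv\alpha\ge\tfrac12Ae^{qY}-C .
\end{equation}

It remains to integrate. Let $\Pi$ be the product of the $L_j$ over those facets of $P_k$ which do not contain $p$. By \eqref{phiy}, $e^{-G}\le e^{-\varphi}\le C_k\Pi^c$ with $c>0$ independent of $k$. Up to a positive smooth factor on $\oP_k$, the function $|z_a|^2$ equals $L_a\prod_jL_j^{\langle\nu_j,e_a\rangle}$, the product being over the same facets. Moreover $E=4\sum|z_a|^2D^2u(e_a,e_a)$, and $H$ is bounded on $P_k$. It follows that
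\[
E+|\p E|+|\p G|\le C_k\Pi^{-N'}
\]
with $N'$ independent of $k$. So we can fix $a$, independently of $k$, such that $|\alpha|\le C_k$.

Take cut-off functions $\eta_\delta=\prod_j\eta(L_j/\delta)$, where $\eta$ increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. They have compact support in $\C^n$. Since $H(\nu_j,\nu_j)\le C_kL_j$, we have $\int|\p\eta_\delta|\,dm\le C_k\delta^{1/2}$. Multiplying \eqref{divalpha} by $\eta_\delta$, integrating and letting $\delta\to0$ gives $\int Ae^{qY}dm\le C$. The lemma now follows from \eqref{localC0}.
\end{proof}

\subsection{Local regularity}
This step follows the local argument of \cite{CC}, with the additional terms coming from $v$.

\begin{lemma}\label{higher}
The functions $\varphi$ are bounded in $C^l_{\rm loc}(\C^n)$ for every $l$, and the metrics $g$ are locally uniformly equivalent to the Euclidean metric.
\end{lemma}
\begin{proof}
Work on a fixed ball. By \eqref{localC0}, $\det g$ is bounded above and below. So $E\ge c$, and the eigenvalues of $g$ lie in $[E^{-1},CE^{n-1}]$. In particular $|\p x_a|^2=4|z_a|^2g_{a\bar a}\le CE^{n-1}$.

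In a unitary frame, the Bochner formula and \eqref{system} give
\[
\Delta|\p f|^2=|f_{ab}|^2+|f_{a\bar b}|^2-2\langle\p S,\p f\rangle-f_{a\bar b}f_{\bar a}f_b-\operatorname{Re}(V_{\bar a\bar b}f_af_b).
\]
The $x_c$ have holomorphic gradients, so $V_{\bar a\bar b}=\sum\vartheta_{cd}(x_c)_{\bar a}(x_d)_{\bar b}=O(E^{n-1})$. After multiplication by $e^{f/2}$ the term $f_{a\bar b}f_{\bar a}f_b$ cancels:
\[
e^{-f/2}\Delta\big(e^{f/2}|\p f|^2\big)\ge|f_{ab}+\tfrac12f_af_b|^2+|f_{a\bar b}|^2-CE^{n-1}(1+|\p f|^2).
\]
By \eqref{chernlu}, $\Delta E\ge-E|f_{a\bar b}|-CE$. Hence $U=e^{f/2}|\p f|^2+E$ satisfies
\[
\Delta U\ge-CE^nU .
\]
Let $\eta$ be a cut-off function and $\beta\ge1$, and test this with $\eta^2U^{2\beta-1}$. In terms of Euclidean norms $|\cdot|_0$ and Lebesgue measure, we get
\[
\int E^{1-n}|d(\eta U^\beta)|_0^2\le C\beta^2\int E^n(\eta^2+|d\eta|_0^2)U^{2\beta}.
\]
Choose $r<2<r'$ so close to $2$ that $r^*=2nr/(2n-r)>r'$. By Lemma \ref{Lq} and the H\"older and Sobolev inequalities,
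\[
\|\eta U^\beta\|_{L^{r^*}}\le C\beta\,\|(\eta+|d\eta|_0)U^\beta\|_{L^{r'}} .
\]
Moser iteration now bounds $U$ on a smaller ball in terms of $\|U\|_{L^1}$. This norm is bounded too, since testing $\Delta f=-S$ with $\eta^2f$ gives $\int\eta^2|\p f|^2\le C\int(\eta^2+E|d\eta|_0^2)$.

Thus $g$ is uniformly equivalent to the Euclidean metric, and $f$, $x$ and $\log\det(\varphi_{a\bar b})$ are uniformly Lipschitz. By a theorem of Y. Wang \cite{Wang}, a $C^2$ plurisubharmonic function with bounded Laplacian and positive H\"older continuous Monge--Amp\`ere density satisfies an interior $C^{2,\alpha}$ estimate. Schauder estimates, applied alternately to $\Delta f=-S(x)$ and to the differentiated Monge--Amp\`ere equation, bound all higher derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compactness}]
By Lemma \ref{higher}, a subsequence of the metrics converges smoothly in the charts of all vertices of $P$. The limit is an invariant $(v,w)$-cscK metric on $M_P$, with potential $\phi=\lim\phi_k$ on $\ft$. We have $\nabla\phi(\ft)\subset\oP$. By Proposition \ref{abp}, the Legendre transform $u$ of $\phi$ satisfies $0\le u\le C_R$ on $\oP\cap\B_R$. So $\nabla\phi(\ft)=P$, and $u_k\to u$ locally uniformly in $P$.

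It remains to see that the moment map is proper when $P$ is unbounded. If $x=\nabla\phi(\xi)\in\B_R$ and $e\in C(P)\cap\Gamma^*$, then
\[
\langle e,\xi\rangle\le u(x+e)-u(x)\le C(R,e).
\]
So the characters defining the projective morphism of Section \ref{sec-poly} are bounded on the preimage of $\B_R$. This preimage is therefore relatively compact. Hence the moment image is $\oP$, and $h$ is a proper hamiltonian potential which is bounded below.
\end{proof}

\section{Existence}\label{sec-exist}

\subsection{Polytopes}
We need the compact result for orbifolds and for weights which need not be log-concave. It follows quickly from Theorem \ref{compactness}.

\begin{prop}\label{compactcase}
Let $P$ be a bounded simple polytope as in Section \ref{sec-poly}. If $P$ is $(v,w)$-uniformly K-stable, then \eqref{abreu} has a solution in $\Sy(P)$.
\end{prop}
\begin{proof}
Let $w_0$ be the left side of \eqref{abreu} for $u_P$, and put $w_t=(1-t)w_0+tw$. By \eqref{ibp}, $\F_{v,w_0}$ vanishes on affine functions and is nonnegative on convex ones. Hence $\F_{v,w_t}$ vanishes on affine functions, and $\F_{v,w_t}\ge t\F_{v,w}$ on convex ones. Let $\mathcal T\ni0$ be the set of $t\in[0,1]$ for which the equation with weights $(v,w_t)$ is solvable.

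The set $\mathcal T$ is open, by the usual LeBrun--Simanca argument (cf.\ \cite[Appendix B]{Lah}). Indeed, at a solution the linearization of $v^{-1}(\Scal_v-w_t)$ in the K\"ahler potential is a multiple of the weighted Lichnerowicz operator. This operator is elliptic and self-adjoint on the compact orbifold $M_P$. Its kernel on invariant functions consists of the affine functions of $x$. For nearby $t$, the implicit function theorem gives a solution for the weights $(v,w_t+\ell v)$ with $\ell$ affine. Then $\int_P\ell^2v\,dx=\F_{v,w_t}(\ell)=0$ by \eqref{ibp}, so $\ell=0$.

Now let $t_k\in\mathcal T$ converge to some $t>0$, with normalized solutions $u_k$. Then
\[
t_k\lambda_K\sup_Ku_k\le\F_{v,w_{t_k}}(u_k)=n\int_Pv\,dx .
\]
On a bounded polytope, \eqref{tame} holds uniformly along the path. Theorem \ref{compactness} gives $t\in\mathcal T$. Hence $\mathcal T=[0,1]$.
\end{proof}

\subsection{Stable truncations}
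Let $P$ be unbounded and uniformly K-stable for tame weights $(v,w)$. The polytopes $P_k$ need not be stable for $(v,w)$, so we perturb the weights. Choose $\eps>0$ such that
\begin{equation}\label{tail}
2\int_{\p P\cap\{h\ge k\}}|x|v\,d\sigma+\int_{P\setminus P_k}|x||w|\,dx\le Ce^{-(2n+4)\eps k}.
\end{equation}
Fix a closed ball $K_0$ centered at $0$ with $2K_0\subset P$, and a nonzero smooth function $\rho\ge0$ supported in $K_0$. Set
\[
v_k=v+k^{-1}e^{-\eps h},\qquad w_k=w+\rho\,\ell_k .
\]
Here $\ell_k$ is the unique affine function for which the Futaki invariant $\F_k$ of $(P_k,v_k,w_k)$ vanishes on affine functions. Since $\F$ vanishes on affine functions and the weights decay exponentially, $\ell_k\to0$. The inequalities \eqref{tame} are preserved under addition of weights, and $(e^{-\eps h},0)$ is tame. So the $(v_k,w_k)$ are tame with a common constant, and they converge to $(v,w)$ in $C^\infty_{\rm loc}(\oP)$.

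Put $s=s_k=1-e^{-2\eps k}$. Given a normalized convex $f\in C^0(\oP_k)$, let $\tilde f$ be the supremum of the affine functions which support $x\mapsto f(sx)$ at points of $\oP_k$. This is a normalized Lipschitz convex function on $\ft^*$, equal to $f(sx)$ on $\oP_k$.

\begin{lemma}\label{trunc}
For all large $k$ and all such $f$,
\[
\F_k(f)\ge\tfrac12\F(\tilde f)+k^{-1}e^{-\eps k}\int_{\p P_k}f\,d\sigma .
\]
\end{lemma}
\begin{proof}
Let $I=\int_{\p P_k}f\,d\sigma$. On the cone over the $i$th facet of $P_k$, write $x=t\zeta$ with $\zeta$ in the facet. Then $dx=L_i(0)t^{n-1}dt\,d\sigma(\zeta)$, and $L_i(0)\le k$. The function $f(t\zeta)$ increases with $t$, and
\[
\int_0^1\big(f(t\zeta)-f(st\zeta)\big)dt\le\int_s^1f(t\zeta)\,dt\le(1-s)f(\zeta).
\]
Therefore $\tilde f\le f$ on $\oP_k$, and
\begin{equation}\label{polar}
\int_{P_k}f\,dx\le kI,\qquad\int_{P_k}(f-\tilde f)\,dx\le(1-s)kI .
\end{equation}
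Each point of $s\oP_k$ is the center of a ball of radius $c(1-s)$ in $P_k$. As $f\ge0$, its subgradients at such points are at most $C(1-s)^{-n-1}kI$. So $\tilde f\le C(1-s)^{-n-1}kI\,|x|$. Combining this with \eqref{tail}, \eqref{polar} and the boundedness of $w$ gives
\[
\F(\tilde f)\le2\int_{\p P_k}fv\,d\sigma-\int_{P_k}fw\,dx+Cke^{-2\eps k}I .
\]
On $\p P_k$ we have $v_k-v\ge k^{-1}e^{-\eps k}$. So for large $k$,
\[
\F_k(f)\ge\F(\tilde f)+k^{-1}e^{-\eps k}I-\int_Pf\rho\,\ell_k\,dx .
\]
Finally, $\sup_{K_0}f\le\sup_{2K_0}\tilde f\le C\F(\tilde f)$ by stability. As $\ell_k\to0$, the last integral is at most $\frac12\F(\tilde f)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Necessity is Theorem \ref{thmA}. Suppose that $P$ is uniformly K-stable. By Lemma \ref{trunc} and Remark \ref{rem-compact}, $P_k$ is $(v_k,w_k)$-uniformly K-stable for large $k$. Proposition \ref{compactcase} gives normalized solutions $u_k\in\Sy(P_k)$, and
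\begin{equation}\label{ukbound}
\F(\tilde u_k)\le2\F_k(u_k)=2n\int_{P_k}v_k\,dx\ \longrightarrow\ 2n\int_Pv\,dx .
\end{equation}
By \eqref{stable}, the $\tilde u_k$ are bounded on compact subsets of $P$. Since $s_k\to1$, the same holds for the $u_k$. Theorem \ref{compactness} completes the proof.
\end{proof}

\section{Nonexistence and nonuniqueness}\label{sec-ex}

\subsection{Proof of Proposition \ref{sharp}(1) and (2)}
Let $P=(-1,\infty)$ and $v=e^{-x}$. Choose $A\in C^\infty(\oP)$ positive on $P$, with $A(-1)=0$ and $A'(-1)=2v(-1)$, and put $w=-A''$. When $A$ and its derivatives decay exponentially, $\F(f)=\int Af''$ for piecewise-linear $f$, so $P$ is uniformly K-stable. By the boundary conditions, every solution $u\in\Sy(P)$ of \eqref{abreu} has $u''=v/A$.

For (1), take $A=x(\log x)^2e^{-x}$ for large $x$. Then $u''$ is integrable at infinity, so $u$ is not superlinear. The solution lives on a disc rather than on $\C$. In particular, \cite[Proposition 1.2]{Cif} should be read as a statement about the symplectic manifold $\C$.

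For (2), take $A=e^{-2x}$ for large $x$. Then $u''=e^x$ for large $x$, so the metric is AK and complete. But $u\sim v^{-1}$, which is not allowed in $\mathcal H^\eps_{\alpha,T}$. \qed

\subsection{Proof of Proposition \ref{sharp}(3)}
Let $P=(-1,\infty)\times(-1,1)$ and $v=2^{-x_1}$. We build one solution by smoothing a rapidly growing piecewise-linear function. We then show that Theorem \ref{thmB} produces a different one.

\emph{Step 1: a cell decomposition.} Set
\[
\ell_j=3^j\big(x_1-j+(-1)^jx_2\big),\qquad f=\max_{j\ge0}\ell_j,\qquad C_j=\{f=\ell_j\}\subset\oP .
\]
For $j\ge2$, the cell $C_j$ is the pentagon whose vertices in the coordinates $(x_1-j,(-1)^jx_2)$ are
\[
(0,\tfrac14),\quad(1,-\tfrac14),\quad(2,\tfrac14),\quad(\tfrac54,1),\quad(-\tfrac34,1).
\]
For every $j\ge0$, the cells $C_j,C_{j+1},C_{j+2}$ meet at $(j+2,(-1)^j/4)$, and any two of them share an edge. The creases meet $\p P$ transversally, one at a time, in the region $x_1\ge-\frac12$. Fix a small $\eta>0$, to be chosen in Step 3. Choose $\delta>0$ such that $f(x)-\ell_j(x)<3^j\delta$ implies $\operatorname{dist}(x,C_j)<\eta$ for $x\in\oP$.

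\emph{Step 2: the first solution.} We use a logarithmic barrier, as in \cite{NN}. Let $\beta$ be smooth and convex on $(0,\infty)$, equal to $-\log t+\text{const}$ near $0$ and to zero on $[\delta,\infty)$. For large $\tau$ define
\[
U(x,s)=\tfrac12|x|^2+s+\sum_j\beta(t_j),\qquad t_j=\frac{s-\tau\ell_j(x)}{3^j\tau},
\]
and put $Q(x)=\min_{s>\tau f(x)}U(x,s)$ and $u=u_P+Q$.

The $j$th term can be nonzero only within distance $\eta$ of $C_j$, so at most three terms occur at any point. At the minimum, $U_s=0$ forces some $t_i\le C/\tau$, which is in the logarithmic range of $\beta$. Hence $Q$ is smooth and $D^2Q\ge\Id$. So $u\in\Sy(P)$ is superlinear, and it defines a complete AK metric on $\C\times\mathbb P^1$. Define $w$ by \eqref{abreu}. We claim that $|w|\le Cv$.

At the minimum, $D^2U\ge|dx|^2+\sum dt_j^2/t_j^2$, summed over those $t_j$ in the logarithmic range. For each term that occurs, $dt_j=3^{i-j}dt_i+O(|dx|)$. So $D^3U$ and $D^4U$ are bounded in the norm given by $D^2U$. After a linear change of coordinates preserving the lines $x=\text{const}$, we have $D^2U=\Id$ at the given point. Implicit differentiation then shows that $D^3Q$ and $D^4Q$ are bounded in the norm given by $D^2Q$. At a definite distance from $\p P$, the same holds for $u$. This bounds $w/v$ there, since $w/v$ is a sum of contractions of $D^3u$, $D^4u$ and $dx_1$ by $H$.

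Near $\p P$ at most two terms occur, and $D^2Q=\Id+\kappa(t)\,dt^2$, where $t$ is an affine function with $|dt|=1$ vanishing on the nearby crease, if there is one. The bounds above give $|\kappa'|\le C(1+\kappa)^{3/2}$ and $|\kappa''|\le C(1+\kappa)^2$. So $r=(1+\kappa)^{-1}\in(0,1]$ is bounded in $C^2$. With $H_0=(D^2u_P+\Id)^{-1}$, we have
\[
H=H_0-\frac{(1-r)\,H_0dt\otimes H_0dt}{r+(1-r)H_0(dt,dt)} .
\]
Here $H_0$ is bounded in $C^2$, and $H_0(dt,dt)\ge c$ near the creases by transversality. So $H$ is bounded in $C^2$ near $\p P$, and the claim follows. In particular $(v,w)$ is tame. By Theorem \ref{thmA}, $P$ is uniformly K-stable.

\emph{Step 3: rigidity.} From now on constants are independent of $\tau$. Let $g$ be a Lipschitz convex function, and let $a_j$ be a supporting affine function of $g$ at the centroid $c_j$ of $C_j$. Let $K_j\subset C_j$ be the set of points at distance at least $2\eta$ from $\p C_j$, and put $e_j=\sup_{K_j}(g-a_j)$. At points of $C_j$ farther than $\eta$ from $\p C_j$, the function $Q-\frac12|x|^2-\tau\ell_j$ is constant, so $H=H_0\ge c\Id$. By Lemma \ref{FE} and \eqref{poinc},
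\[
\sum_j2^{-j}e_j\le C(\eta)\,\F(g).
\]

Suppose that $C_i$ and $C_j$ share an edge. Then $a_i-a_j\le e_j$ on $K_j$, and $a_i-a_j\ge-e_i$ on $K_i$. Evaluating near two fixed interior points of the edge shows that the derivative of $a_i-a_j$ along the edge is at most $C(e_i+e_j+\eta|da_i-da_j|)$ in absolute value, with $C$ independent of $\eta$.

Put $\alpha_j=da_{j+1}-da_j$, and consider the three edges between $C_j,C_{j+1},C_{j+2}$. The three tangential derivatives are linear functions of $(\alpha_j,\alpha_{j+1})$. They vanish together only on the line spanned by $(d\ell_{j+1}-d\ell_j,\ d\ell_{j+2}-d\ell_{j+1})$, and on this line $|\alpha_{j+1}|=3|\alpha_j|$. So for $\eta$ small,
\[
|\alpha_{j+1}|\ge2|\alpha_j|-C(e_j+e_{j+1}+e_{j+2}).
\]
The $\alpha_j$ are bounded, since $g$ is Lipschitz. Iterating gives $|\alpha_0|\le C\F(g)$.

\emph{Step 4: the second solution.} Let $u'$ be the solution constructed in the proof of Theorem \ref{thmB}. It is a locally uniform limit of the Lipschitz functions $\tilde u_k$. By \eqref{ukbound} and Step 3, $|\nabla u'(c_1)-\nabla u'(c_0)|\le C$. On the other hand,
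\[
\nabla u(c_1)-\nabla u(c_0)=\tau(d\ell_1-d\ell_0)+O(1).
\]
For large $\tau$, therefore, $u-u'$ is not affine. \qed

\section{Semisimple principal fibrations}\label{sec-fib}

Let $B=\prod B_a$ be a product of compact cscK manifolds $(B_a,\omega_a)$, of dimensions $n_a$ and scalar curvatures $s_a$. Let $\mathcal U\to B$ be a principal $\T$-bundle with a connection of curvature $\sum\omega_a\otimes p_a$, where $p_a\in\Gamma$. Suppose that affine functions $l_a=\langle p_a,x\rangle+c_a$ are positive on $\oP$. Each AK metric on $M$ then induces a \emph{compatible} K\"ahler metric on $Y=M\times_\T\mathcal U$. By \cite[Lemma 5.9]{AJL} (see \cite[Section 5]{Cif}), this metric is $(v,w)$-cscK if and only if the metric on $M$ is $(\tilde v,\tilde w)$-cscK, where
\[
\tilde v=v\prod l_a^{n_a},\qquad\tilde w=\Big(w-v\sum\frac{s_a}{l_a}\Big)\prod l_a^{n_a}.
\]
Each $l_a$ is bounded below on $\oP$ by a positive constant. So $d\log l_a$, $D^2\log l_a$ and $\langle x,d\log l_a\rangle$ are bounded, and $(\tilde v,\tilde w)$ is tame whenever $(v,w)$ is. Theorem \ref{thmB} gives the following.

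\begin{corollary}
Let $(v,w)$ be tame. Then $Y$ admits a compatible $(v,w)$-cscK metric if and only if $P$ is $(\tilde v,\tilde w)$-uniformly K-stable.
\end{corollary}

We end with a criterion which is easy to check. It adapts a computation made in the compact case by Zhou--Zhu \cite{ZZ2} and Delcroix--Jubert \cite{DJ}.

\begin{corollary}
Suppose that $M$ is anticanonically polarized, that is, $L_i(0)=1$ for all $i$. Let $(v,w)$ be tame weights such that $\F$ vanishes on affine functions and
\[
w<2(n+1)v+2\langle x,dv\rangle\qquad\text{on }P .
\]
Then $M$ admits a $(v,w)$-cscK AK metric, unique up to $(\C^*)^n$.
\end{corollary}
\begin{proof}
Let $f$ be normalized, convex and piecewise-linear, so that $\langle x,df\rangle\ge f$ almost everywhere. The divergence theorem for the vector field $fv\,x$ gives
\[
\F(f)\ge\int_Pf\,\big(2(n+1)v+2\langle x,dv\rangle-w\big)\,dx .
\]
The bracket is positive, so \eqref{stable} holds. By \eqref{tame}, $w<0$ outside a compact set. Now apply Theorems \ref{thmB} and \ref{thmC}.
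\end{proof}

The $v$-soliton weight $w=2nv+2\langle x,dv\rangle$ satisfies the inequality, and for it the Futaki condition reads $\int_Px\,v\,dx=0$. The corollary then also covers every perturbation of this $w$ by a function $w'$ with $-C(1+|x|)v\le w'<2v$ and $\int_P\ell w'\,dx=0$ for all affine $\ell$.

\end{document}
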